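\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\title{A short proof of the subshift decomposition of the Green current
for some polynomial mappings in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial mapping of $\C^2$ for which the line at infinity is
attracting and carries a hyperbolic dynamics, the indeterminacy points being
non-periodic points of its Fatou set. Vigny showed that near this line the
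Green current is an average of currents indexed by a subshift. We give a short
self-contained proof, in which Harnack's inequality replaces the convergence
theorem for sequences of horizontal-like maps.
\end{abstract}

\noindent\textbf{MSC:} 37F10, 37B10, 32U40\\
\noindent\textbf{Keywords:} Green current, subshift, logarithmic potential,
Harnack's inequality.

\section{Introduction}

This note concerns polynomial mappings $f$ of $\C^2$ for which the line at
infinity $L_\infty$ is attracting, and the way their Green current $T$ splits
into pieces near that line.\\

Bedford and Jonsson \cite{BJ} treated the maps with no indeterminacy point,
for which the pieces are local stable manifolds. Dinh, Dujardin and Sibony
\cite{DDS} treated maps which contract $L_\infty$ to a point. There the pieces
are indexed by the itineraries of orbits among the indeterminacy points.\\

In \cite{VIG}, Vigny allowed both indeterminacy points and a hyperbolic
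dynamics on $L_\infty$. The itineraries then form a subshift on a countable
alphabet. His main theorem \cite[Theorem 3.5]{VIG} says that along all but
countably many itineraries $\alpha$, the normalized pull-backs of arbitrary
vertical currents converge to a single current $T_\alpha$, and that $T$ is the
average of the $T_\alpha$ for a Markov measure. The analytic work is done by
the convergence theorem of \cite{DDS} for sequences of meromorphic
horizontal-like maps, whose proof takes a separate section of that paper. The
argument also uses the degree theory of such maps and a computation of the
trace of $T$ on $L_\infty$.\\

We prove Vigny's theorem without these three ingredients. Take a point $x$
which does not follow the itinerary $\alpha$, and consider the value at $x$ of
the logarithmic potential of the $n$-th pull-back of a current $S$. If $S$ is
dilated by a complex factor $\theta$, this value is a harmonic function of
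$\theta$, and at $\theta=0$ it does not depend on $S$. By Harnack's
inequality, the set of possible values shrinks by a fixed factor each time
$\alpha$ visits an indeterminacy point. So the potentials converge at $x$. For
all but countably many $\alpha$ this applies to almost every $x$, and the
currents converge. No regularity of $S$ is needed. This matters, because the
convergence theorem as stated in \cite[\S 2]{DDS} assumes uniformly bounded
potentials, while the theorem of \cite{VIG} allows all vertical currents.

The dilation is an elementary case of the structural discs of Dinh and Sibony
\cite{DS}; see \cite{DNS} for harmonicity along such discs. Taflin \cite{TAF}
combined them with Harnack's inequality to get exponential convergence against
pluriharmonic test forms, for attracting sets in $\PP^k$. What we add is to
apply this contraction to the logarithmic kernel on one horizontal slice,
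which gives the whole convergence statement at once. The boxes and the
subshift are, up to small changes, those of \cite{VIG}. The counting of
exceptional itineraries and the final use of dominated convergence come from
\cite{DDS,VIG}.

We first prove the contraction lemma and describe the mappings. We then build
the boxes and the subshift, and prove the theorem. We end with an example in
which the exceptional set of itineraries is not empty.

\section{Vertical currents and maps with dynamics at infinity}

\subsection{Vertical currents}\label{vertical}

Currents are positive, closed and of bidegree $(1,1)$, and
$dd^c\log|s|=\delta_0$ on $\C$. We write $\D$ for the unit disk.

We recall the canonical potential (see \cite[\S 2]{DDS}), with a proof. Let
$S$ be a current on $\C\times\D$, with coordinates $(s,t)$, supported in
$\{|s|\leq r\}$. A plurisubharmonic potential of $S$ is pluriharmonic on
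$\{|s|>r\}$, so it has there the form
$m\log|s|+\re\sum_{k\in\mathbb{Z}}c_k(t)s^k$, with $m$ constant and $c_k$
holomorphic. The terms with $k\geq0$ add up to a holomorphic function on
$\C\times\D$. Subtracting its real part, we get a potential $U_S$ such that
\begin{equation}\label{outside}
U_S(s,t)=m\log|s|+\re\xi(1/s,t)\qquad\text{for }|s|>r,
\end{equation}
where $\xi$ is holomorphic and $\xi(0,t)=0$. The measure
$\mu^t=dd^cU_S(\cdot,t)$ is the \emph{slice} of $S$ at height $t$. By
(\ref{outside}) and Liouville's theorem,
\begin{equation}\label{potential}
U_S(s,t)=\int\log|s-\zeta|\,d\mu^t(\zeta),
\end{equation}
and every $\mu^t$ has mass $m$, the \emph{slice mass} of $S$. When $m=1$,
Jensen's inequality gives, for all $t$ and all $b>0$,
\begin{equation}\label{L2}
\int_{|s|<b}|U_S(s,t)|^2\,d\mathrm{Leb}(s)\leq
\int_{|s|<b+r}(\log|s|)^2\,d\mathrm{Leb}(s).
\end{equation}

A current on the bidisk $\Delta=\D\times\D$ is \emph{vertical} if it is
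supported in $\{|s|\leq r\}$ for some $0<r<1$; we extend it by zero to
$\C\times\D$. Let $\Cc=\Cc(\Delta)$ be the set of vertical currents of slice
mass $1$, and $\Cc_r$ the subset of those supported in $\{|s|\leq r\}$.

Let $X\subset\C$ be open and let $F=(F_1,F_2):X\to\Delta$ be holomorphic, with
$F_1:X\to\D$ proper. As $F_1$ maps each component of $X$ onto $\D$, the
function $U_S\circ F$ is not identically $-\infty$ on any component. So
$F^*S:=dd^c(U_S\circ F)$ is a positive measure, with compact support in $X$.

\begin{lemma}\label{harnack}
1. The mass of $F^*S$ is the same for all $S\in\Cc$.\\
2. Let $\phi$ be a bounded harmonic function on $X$ and put
$\ell(S)=\int\phi\,F^*S$. Then $\ell(\Cc)$ is bounded and, for $0<r<1$,
$$\diam\ell(\Cc_r)\leq\frac{2r}{1+r}\,\diam\ell(\Cc).$$
\end{lemma}
\emph{Proof.} Let $S\in\Cc_r$. For $0<|\theta|<1/r$, let $S_\theta\in\Cc$ be
the image of $S$ by $(s,t)\mapsto(\theta s,t)$, and let $S_0=[s=0]$. By
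(\ref{outside}), including for $\theta=0$,
$$U_{S_\theta}(s,t)=\log|s|+\re\xi(\theta/s,t)\qquad
\text{for }|s|>r|\theta|.$$
Given $r<r'<1$, take a smooth real function $\chi$ with compact support in
$X$, equal to $1$ near $\{|F_1|\leq r'\}$. Then $dd^c(\chi\phi)$ has compact
support in $\{|F_1|>r'\}$, and for $|\theta|<r'/r$,
\begin{equation}\label{stokes}
\ell(S_\theta)=\int\chi\phi\,F^*S_\theta
=\int\big(\log|F_1|+\re\xi(\theta/F_1,F_2)\big)\,dd^c(\chi\phi).
\end{equation}

Take first $\phi=1$. The function $k=\xi(1/F_1,F_2)$ is holomorphic near the
support of $d\chi$, so
$\int k\,\bar\partial\partial\chi=\int d(k\,\partial\chi)=0$. Thus $F^*S$ and
$F^*S_0$ have the same mass, which proves 1.

For general $\phi$, it follows that $\ell^+=\sup_\Cc\ell$ and
$\ell^-=\inf_\Cc\ell$ are finite. By (\ref{stokes}), the non-negative
functions $\ell^+-\ell(S_\theta)$ and $\ell(S_\theta)-\ell^-$ are harmonic on
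$\{|\theta|<1/r\}$. Put $\gamma=(1-r)/(1+r)$. Harnack's inequality between
$\theta=1$ and $\theta=0$ gives, for all $S,S'\in\Cc_r$,
$$\ell^+-\ell(S)\geq\gamma\big(\ell^+-\ell(S_0)\big),\qquad
\ell(S')-\ell^-\geq\gamma\big(\ell(S_0)-\ell^-\big).$$
Adding, we get $\ell(S)-\ell(S')\leq(1-\gamma)(\ell^+-\ell^-)$. $\Box$

\subsection{The class of mappings}\label{class}

From now on, $f=(f_1,f_2)$ is a polynomial mapping of $\C^2$ of degree $D$,
extended meromorphically to $\PP^2$. Write its homogeneous part of degree $D$
as $H\cdot P$, where $P=(P_1,P_2)$ has coprime components of degree $d'$ and
$H$ has degree $d=D-d'$. The indeterminacy set is
$I=\{H=0\}\subset L_\infty$, and the map induced on $L_\infty$ is
$g=[P_1:P_2]$. We make the assumptions of \cite[\S 3]{VIG}:
\begin{itemize}
\item for some $C>1$, the Euclidean norm satisfies $\|f(x)\|\geq C\|x\|$ when
$\|x\|$ is large;
\item $d\geq1$, $d'\geq1$ and $g$ is hyperbolic;
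\item no point of $I$ is periodic for $g$ or lies in the Julia set $J$ of $g$.
\end{itemize}
Hyperbolicity is used, as in \cite{VIG}, through two classical properties
\cite[\S 19]{MIL}: there is a smooth conformal metric on $L_\infty$ with
$\|g'\|>1$ on $J$, and the Fatou set is the non-empty union of the basins of
finitely many attracting cycles. When $d'=1$ we take these properties as the
definition. Distances and disks $B(p,\rho)$ in $L_\infty$ refer to this
metric.

Let $E=\bigcup_{n\geq0}g^{-n}(I)$, a subset of the Fatou set. An orbit of $g$
passes at most once through each point of $I$, so \emph{every orbit of $g$
eventually leaves $E$ for good}. In particular $E$ contains no periodic point.
On a compact subset of the Fatou set the iterates of $g$ approach the
attracting cycles uniformly, so they eventually avoid $I$. Hence \emph{$E$
accumulates only on $J$}.

After a unitary change of the coordinates $x=(z,w)$, the set $E$ is therefore
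bounded in the chart $(u,v)=(z/w,1/w)$. In this chart $L_\infty=\{v=0\}$ and
$\|x\|=\sqrt{1+|u|^2}/|v|$. We identify a point of $L_\infty$ with its
coordinate $u$, so that the radial projection
$\pi:\PP^2\setminus\{0\}\to L_\infty$ is $(u,v)\mapsto u$. When $\pi(x)$ stays
outside a fixed neighborhood of $I$, the term $H\cdot P$ dominates, and
uniformly as $\|x\|\to\infty$,
\begin{equation}\label{asymptotic}
\|f(x)\|\gtrsim\|x\|^D,\qquad\dist\big(\pi(f(x)),g(\pi(x))\big)\to0.
\end{equation}

Currents are pulled back by $f$ in the usual way: by composing local
potentials with $f$ outside $I$, and extending across this finite set, which
carries no mass. Since $f$ is proper on $\C^2$ and $g$ is not constant, $f$
contracts no curve, so it is algebraically stable. By a theorem of Sibony
\cite{SIB}, the currents $D^{-n}(f^n)^*\omega$ then converge on $\PP^2$, where
$\omega$ is the Fubini--Study form. Their limit is the \emph{Green current}
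$T$.

\subsection{Multiplicities and weights}

The homogeneous part of top degree of $f^n$ is $H_n\cdot P^n$, where $P^n$ is
the $n$-th iterate of $P$ and $H_{n+1}=H_n^D\cdot(H\circ P^n)$. As in
\cite{VIG}, let $\lambda_p=\lim D^{-n}\,\mathrm{ord}_pH_n$ for
$p\in L_\infty$. The recursion shows that
$$\sum_p\lambda_p\delta_p=\sum_{k\geq0}D^{-k-1}(g^k)^*\,\mathrm{div}H.$$
So $\lambda_p>0$ exactly when $p\in E$. The total mass is
$\sum_kd\,(d')^k/D^{k+1}=1$, and
$D\lambda_p=\mathrm{ord}_pH+\deg_p(g)\,\lambda_{g(p)}$, where $\deg_p(g)$ is
the local degree. For $p,q\in E$, put
$$d_{p,q}=\mathrm{ord}_p\big(H\cdot(P_1-qP_2)\big)=
\begin{cases}
\mathrm{ord}_pH+\deg_p(g)&\text{if }g(p)=q,\\
\mathrm{ord}_pH&\text{otherwise.}
\end{cases}$$
We have shown that
\begin{equation}\label{weights}
\sum_{q\in E}\lambda_q=1,\qquad\sum_{q\in E}d_{p,q}\lambda_q=D\lambda_p.
\end{equation}
We write $p\to q$ when $d_{p,q}>0$, that is, when $p\in I\cup g^{-1}(q)$.

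\section{The Green current near infinity}

\subsection{The boxes}

The following is a variant of \cite[Proposition 3.1]{VIG}. It places all the
boxes in one invariant neighborhood of $L_\infty$.

\begin{proposition}\label{boxes}
There are arbitrarily small bidisks $\Delta_p=\D_p\times\{|v|<h_p\}$ centered
at the points $p\in E$, closed disks $Q_p\subset\D_p$, and an open
neighborhood $V$ of $L_\infty$ containing $N=\bigcup\Delta_p$, with
$0\notin\overline V$, such that:
\begin{itemize}
\item[(a)] for each $q\in E$, the disks $\D_p$ with $p\to q$ are pairwise
disjoint; in particular, if $p\in I$, then $\D_p$ meets no other $\D_{p'}$;
\item[(b)] $|v|<h_p$ on $V\cap\pi^{-1}(\overline{\D_p})$, and
$f(\overline V\setminus I)\subset V$;
\item[(c)] if $x\in\overline V\setminus I$ and
$\pi(f(x))\in\overline{\D_q}$, then $\pi(x)\in Q_p$ for some $p\to q$.
\end{itemize}
\end{proposition}

We begin on the line at infinity.

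\begin{lemma}\label{disks}
There are arbitrarily small disks $\D_p$ centered at the points $p\in E$,
satisfying (a) and having finitely many different radii, concentric closed
disks $Q_p\subset\D_p$, and $c>0$, such that for all $q\in E$,
$$\dist(g(y),\D_q)\geq c\qquad\text{whenever }
y\in L_\infty\setminus\textstyle\bigcup_{p\to q}Q_p.$$
\end{lemma}
\emph{Proof.} The set $E$ accumulates only on $J$, which is disjoint from $I$
and near which $g$ is locally injective. So the distance between distinct
points of $I\cup g^{-1}(q)$ is bounded below independently of $q\in E$, and
(a) holds as soon as the disks are small.

Choose $\kappa>1$ with $\|g'\|>\kappa^3$ on $J$. The set
$A=\{p\in E:\|g'(p)\|\leq\kappa^3\}$ is finite. By Taylor's formula and the
inequality $\deg_p(g)<D$, if $\tau=\dist(y,p)$ is small enough, independently
of $p\in E$, then
$$\dist(g(y),g(p))\geq
\begin{cases}
\kappa^2\tau&\text{if }p\notin A,\\
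\kappa^2\tau^D&\text{if }p\in A.
\end{cases}$$
Let $n(q)$ be the number of points of $A\cap\bigcup_{k\geq1}g^{-k}(q)$. For
small $\rho>0$, put
$$\rho_q=\rho^{D^{n(q)}},\qquad Q_q=\overline{B(q,\rho_q)},\qquad
\D_q=B(q,\kappa\rho_q).$$
Suppose $g(p)=q$. Then $n(q)\geq n(p)$, and the inequality is strict if
$p\in A$, since $p$ is not periodic. So $\rho_q\leq\rho_p$, and
$\rho_q\leq\rho_p^D$ if $p\in A$. In both cases $g(\partial Q_p)$ misses
$B(q,\kappa^2\rho_q)$. Each component of $g^{-1}(B(q,\kappa^2\rho_q))$
contains some $p\in g^{-1}(q)$, and hence lies in $Q_p$. We can take
$c=(\kappa^2-\kappa)\min\rho_q$. $\Box$\\

\noindent\emph{Proof of Proposition \ref{boxes}.} Let $b_p$ be the supremum of
$\sqrt{1+|u|^2}$ on $\D_p$. Take the disks of Lemma \ref{disks} so small that
$b=\sup_pb_p$ is finite and that $C\sqrt{1+|u|^2}>b_p$ on $\D_p$ for $p\in I$.
For small $\varepsilon>0$, put
$$h_p=\begin{cases}\varepsilon b_p&\text{if }p\in I,\\
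\varepsilon b&\text{if }p\notin I,\end{cases}\qquad
V=V_\varepsilon=N\cup\{\|x\|>1/\varepsilon\},$$
where $\|x\|=\infty$ on $L_\infty$. Since $h_p\geq\varepsilon b_p$ and, by
(a), overlapping boxes have the same height, the first half of (b) holds.

Let $x\in\overline V\setminus I$; note that $\|x\|\geq1/(\varepsilon b)$. If
$\pi(x)\in\D_p$ with $p\in I$, then $|v|\leq\varepsilon b_p$, so
$\|f(x)\|\geq C\|x\|>1/\varepsilon$. Otherwise (\ref{asymptotic}) gives
$\|f(x)\|\gtrsim\varepsilon^{-D}$, with $D\geq2$. This proves (b) for small
$\varepsilon$.

If $\pi(x)\notin\bigcup_{p\to q}Q_p$, then $\pi(x)$ is outside the fixed
neighborhood $\bigcup_{p\in I}Q_p$ of $I$. For small $\varepsilon$, the
distance in (\ref{asymptotic}) is then less than $c$, so
$\pi(f(x))\notin\overline{\D_q}$. This proves (c). $\Box$

\subsection{The subshift and its pull-back operators}

A \emph{word} is a sequence $a=(a_0,\dots,a_n)$ in $E$, with $n\geq1$ and
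$a_j\to a_{j+1}$ for $j<n$. We put $d_a=\prod_{j<n}d_{a_j,a_{j+1}}$. Let
$$\Sigma=\{\alpha\in E^{\mathbb{N}}:\ \alpha(j)\to\alpha(j+1)
\text{ for all }j\},\qquad\alpha|n=(\alpha(0),\dots,\alpha(n)).$$
By (\ref{weights}), there is a Markov probability measure $\nu$ on $\Sigma$
with initial law $(\lambda_p)$ and transition probabilities
$d_{p,q}\lambda_q/(D\lambda_p)$. Explicitly,
\begin{equation}\label{nu}
\nu\{\alpha:\ \alpha|n=a\}=D^{-n}d_a\,\lambda_{a_n}.
\end{equation}

\begin{lemma}\label{visits}
Every $\alpha\in\Sigma$ visits $I$ infinitely often, and $\nu$ has no atom.
\end{lemma}
\emph{Proof.} No orbit of $g$ stays in $E$, so $\alpha(n+1)\neq g(\alpha(n))$
for infinitely many $n$. For these $n$ we have $\alpha(n)\in I$ and
$d_{\alpha(n),\alpha(n+1)}\leq d<D$. Since $d_{p,q}\leq D$ in all cases,
$D^{-n}d_{\alpha|n}$ tends to $0$. $\Box$\\

We identify $\Delta_q$ with $\Delta$ by means of a Riemann map of $\D_q$ and
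of $v/h_q$. This defines $\Cc(\Delta_q)$. By (b),
$\Delta_q=V\cap\pi^{-1}(\D_q)$, so a current $S\in\Cc(\Delta_q)$, extended by
zero, is closed in $V$. By (c), the current $f^*S$ on $V$ is supported over
the disjoint disks $Q_p$ with $p\to q$. Thus
\begin{equation}\label{split}
f^*S=\sum_{p\to q}d_{p,q}\,\Lc_{p,q}S\quad\text{on }V,\qquad\text{where }
\Lc_{p,q}S:=\frac{1}{d_{p,q}}\,\mathbf{1}_{\Delta_p}f^*S,
\end{equation}
and $\Lc_{p,q}S$ is a vertical current in $\Delta_p$ supported over $Q_p$.

For a word $a=(a_0,\dots,a_n)$, put
$\Lc_a=\Lc_{a_0,a_1}\cdots\Lc_{a_{n-1},a_n}$ and consider the open set
$$W_a=\{x\in V\cap\C^2:\ \pi(f^j(x))\in\D_{a_j}\text{ for }0\leq j\leq n\}.$$
By (a) and (c),
\begin{equation}\label{closed}
x\in W_a\quad\Longrightarrow\quad\pi(f^j(x))\in Q_{a_j}\text{ for all }j<n.
\end{equation}

\begin{lemma}\label{slices}
Fix $0<|v|<h_{a_0}$. Let $X=\{u:(u,v)\in W_a\}$ and define
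$F:X\to\Delta_{a_n}$ by $F(u)=f^n(u,v)$. Then $\pi\circ F:X\to\D_{a_n}$ is
proper. For $S\in\Cc(\Delta_{a_n})$, the slice of $\Lc_aS$ at height $v$ is
$d_a^{-1}F^*S$, and $\Lc_aS\in\Cc(\Delta_{a_0})$.
\end{lemma}
\emph{Proof.} By (\ref{closed}), the preimage of a compact set
$K\subset\D_{a_n}$ is the set of $u\in Q_{a_0}$ such that
$\pi(f^j(u,v))\in Q_{a_j}$ for $j<n$ and $\pi(f^n(u,v))\in K$. This set is
compact. By induction on $n$, the support of $\Lc_aS$ in $V\cap\C^2$ is
contained in $W_a$, and $\Lc_aS=d_a^{-1}(f^n)^*S$ on $W_a$. This gives the
slice.

It is enough to compute the mass when $a=(p,q)$. By Lemma \ref{harnack}, we
may take $S=[u=q]$. The mass of $F^*S$ is then the number of zeros in $\D_p$
of $\Phi(\cdot,v)$, where $\Phi$ is the polynomial
$$\Phi(u,v)=v^D(f_1-qf_2)(u/v,1/v).$$
By (a) and (c), the zeros of $\Phi$ in $\Delta_p$ lie over $Q_p$. By the
argument principle, we can therefore count them at $v=0$. Now
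$\Phi(u,0)=\big(H\cdot(P_1-qP_2)\big)(u,1)$, whose only zero in $\D_p$ is $p$,
of order $d_{p,q}$. $\Box$\\

In the language of \cite{DUJ,DDS}, we have shown that for $p\to q$ the map $f$
is horizontal-like of degree $d_{p,q}$ from $\Delta_p$ to $\Delta_q$. So
$\Lc_{p,q}$ is the normalized pull-back used in \cite{VIG}.

\subsection{The decomposition}

\begin{theorem}[Vigny \cite{VIG}]\label{main}
Let $f$ be as in Section \ref{class}.\\
1. For every $\alpha\in\Sigma$ outside an at most countable set $\Theta$,
there is a unique current $T_\alpha$ such that
$$\Lc_{\alpha(0),\alpha(1)}\cdots\Lc_{\alpha(n-1),\alpha(n)}S_n\to T_\alpha$$
for every choice of vertical positive closed $(1,1)$-currents $S_n$ of slice
mass $1$ in $\Delta_{\alpha(n)}$.\\
2. On $V$, and in particular on $N$,
$$T=\int_\Sigma T_\alpha\,d\nu(\alpha).$$
\end{theorem}
\emph{Proof.} The sets $\Kc_\alpha=\bigcap_nW_{\alpha|n}$ are pairwise
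disjoint. Indeed, if $\Kc_\alpha$ meets $\Kc_\beta$, then $\D_{\alpha(n)}$
meets $\D_{\beta(n)}$ for all $n$. By (a), $\alpha(n)=\beta(n)$ whenever
$\alpha(n)\in I$, and also whenever $\alpha(n+1)=\beta(n+1)$. So
$\alpha=\beta$ by Lemma \ref{visits}. Hence the set $\Theta$ of those $\alpha$
for which $\Kc_\alpha$ has positive volume is at most countable, and
$\nu(\Theta)=0$ by the same lemma.\\

1. Fix $\alpha\notin\Theta$ and a point $x=(u_0,v)\in\Delta_{\alpha(0)}$
outside $\Kc_\alpha\cup L_\infty$. Taking canonical potentials in the
coordinates $(u,v)$, put
$$\ell_n(S)=U_{\Lc_{\alpha|n}S}(x),\qquad
Y_n=\ell_n\big(\Cc(\Delta_{\alpha(n)})\big).$$
Since $\ell_{n+1}=\ell_n\circ\Lc_{\alpha(n),\alpha(n+1)}$, the sets $Y_n$
decrease. We claim that their diameters tend to $0$.

As $x\notin\Kc_\alpha$, there is $j$ with $\pi(f^j(x))\notin Q_{\alpha(j)}$.
Let $n>j$, and let $X$ and $F$ be given by Lemma \ref{slices} for
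$a=\alpha|n$. By (\ref{closed}), a neighborhood of $x$ misses $W_a$, so
$\phi(u)=d_a^{-1}\log|u-u_0|$ is bounded and harmonic on $X$. By
(\ref{potential}),
$$\ell_n(S)=\int\phi\,F^*S.$$
Thus Lemma \ref{harnack} applies to $\ell_n$, and $Y_n$ is a bounded subset of
$\mathbb{R}$. Since $I$ is finite, there is $r<1$ such that for each $p\in I$
the Riemann map of $\D_p$ sends $Q_p$ into $\{|s|\leq r\}$. If
$\alpha(n)\in I$, the operator $\Lc_{\alpha(n),\alpha(n+1)}$ takes its values
in $\Cc_r$, and therefore
$$\diam Y_{n+1}\leq\frac{2r}{1+r}\,\diam Y_n.$$
This happens for infinitely many $n$, which proves the claim.

Let $U_\alpha(x)$ be the single point of $\bigcap\overline{Y_n}$. For every
choice of $(S_n)$, the potentials $U_{\Lc_{\alpha|n}S_n}$ converge to
$U_\alpha$ outside $\Kc_\alpha\cup L_\infty$, hence almost everywhere in
$\Delta_{\alpha(0)}$. They are bounded in $L^2(\Delta_{\alpha(0)})$ by
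(\ref{L2}), so they converge in $L^1$. Thus
$\Lc_{\alpha|n}S_n\to T_\alpha:=dd^cU_\alpha$, and uniqueness is clear. All
these currents are supported over $Q_{\alpha(0)}$, so
$T_\alpha\in\Cc(\Delta_{\alpha(0)})$ and the convergence also holds on $V$.\\

2. The disks have finitely many radii, so there is $\delta>0$ such that
$\{|u-q|\leq\delta\}\subset\D_q$ for all $q\in E$. Let $R_q$ be the average of
the projective lines $[z=\zeta w]$ over the circle $|\zeta-q|=\delta$. Its
restriction to $V$ belongs to $\Cc(\Delta_q)$, and $R_q=\omega+dd^c\psi_q$
with
$$\psi_q=\log\max(|z-qw|,\delta|w|)-\tfrac12\log(1+|z|^2+|w|^2).$$
The $\psi_q$ are uniformly bounded on $V$, so $\psi=\sum\lambda_q\psi_q$
converges uniformly there to a bounded function. Iterating (\ref{split}) and
using (\ref{nu}), we get on $V$
\begin{align*}
D^{-n}(f^n)^*\omega+dd^c(D^{-n}\psi\circ f^n)
&=D^{-n}\sum_{q\in E}\lambda_q\,(f^n)^*R_q\\
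&=\int_\Sigma\Lc_{\alpha|n}R_{\alpha(n)}\,d\nu(\alpha).
\end{align*}
The left side tends to $T$, because $V$ is invariant. By 1, the integrand
tends to $T_\alpha$ for $\nu$-almost every $\alpha$.

It remains to dominate the integrand. A compact set $Z\subset V_\varepsilon$
lies in $V_{\eta\varepsilon}$ for some $\eta<1$. By (b) for
$V_{\eta\varepsilon}$, we have $|v|<\eta h_p$ on $Z\cap\Delta_p$ for all $p$.
The disks lie in $\{|u|<b\}$ and the heights take finitely many values. So
(\ref{L2}) bounds the mass of $S=dd^cU_S$ on $\{|v|\leq\eta h_p\}$, hence on
$Z$, uniformly in $p\in E$ and $S\in\Cc(\Delta_p)$. Dominated convergence
finishes the proof. $\Box$\\

\noindent\emph{Remark.} In \cite{VIG}, overlapping boxes have slightly
different heights. We made them equal so that each $T_\alpha$, extended by
zero, is closed in $N$. Nothing is lost by this choice. The disks of
\cite[Lemma 3.2]{VIG} satisfy Lemma \ref{disks}, as one sees by taking
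slightly smaller disks $Q_p$ and repeating the last step of its proof. Suppose
that $\Delta'_p\subset\Delta_p$ are lower boxes over the same disks, between
which $f$ is horizontal-like with the degrees $d_{p,q}$. As the degrees agree,
$f(\Delta'_p)\cap\Delta_q\subset\Delta'_q$ for $p\to q$, so $X$ and $F$ in
Lemma \ref{slices} are unchanged. The proof of 1 then applies word for word to
vertical currents in the lower boxes, and the limit is the restriction of
$T_\alpha$. The formula in 2 holds on their union, each $T_\alpha$ being
continued to $\Delta_{\alpha(0)}$.

\subsection{An example}

The set $\Theta$ cannot be removed from the theorem. Let
$$f(z,w)=\big(z^3(2z+w),\ z^3w+w^2\big).$$
Here $g(u)=2u+1$, $J=\{-1\}$ and $I=\{0\}$. The identity
$(2z+w)f_2-wf_1=(2z+w)w^2$ gives $\|f(x)\|\gtrsim\|x\|^2$ near $I$, so all the
assumptions hold. Consider the itinerary $\alpha=(0,0,\dots)$. We have
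$d_{0,0}=3$ and $\Lc_{0,0}[z=0]=[z=0]$.

For large $M$, the open set $O=\{|w|>M,\ |z|<|w|^{-2}\}$ lies in
$\Delta_0\cap\{|u|<\delta\}$. On $O$ we have $|f_1|\leq2|w|^{-5}$ and
$|w|^2/2\leq|f_2|\leq2|w|^2$, so $f(O)\subset O$. Since $R_0$ is supported in
$\{|u|=\delta\}$, all the currents $\Lc_{0,0}^nR_0$ vanish on $O$. They cannot
converge to $[z=0]$, so the conclusion of 1 fails for $\alpha$.

\end{document}
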